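# The degree and structure of Lagrangians with reduced-order Euler–Lagrange equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Lagrangian of order $k$, in $m$ independent and $n$ dependent variables, whose Euler–Lagrange equations have order below $2k$. Saunders proved that it is a polynomial of degree at most $p_k=\binom{m+k-1}{k}$ in the highest derivatives, and conjectured that it is a combination of certain determinants. We show that, for fixed $n$ and $k\ge2$, the optimal degree bound is asymptotic to $c\,p_{\lfloor k/2\rfloor}$ as $m\to\infty$, and we determine $c$. We give an explicit bound, valid for all $m,n,k$, which is optimal within a factor $2^k$. We also decide the conjecture for every triple $(m,n,k)$.

*Key words:* Euler–Lagrange equations; reduced-order; hyperaffine; Pfaffian

*Mathematics Subject Classification:* 58E30; 14N07; 20C32

## 1 Introduction

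The terms of order $2k$ in the Euler–Lagrange expressions

$$\sum_{|I|\le k}(-1)^{|I|}\frac{{\rm d}^{|I|}}{{\rm d}x^I}\frac{\partial L}{\partial u^\alpha_I}$$

of a $k$-th order Lagrangian sometimes cancel. We then call $L$ *reduced*. Saunders [11] proved that a reduced Lagrangian is a polynomial of degree at most $p_k$ in the $k$-th derivatives, where $p_l=\binom{m+l-1}{l}$. He showed that this bound is attained when $n\ge p_k$. He also constructed reduced Lagrangians from determinants, called them *hyperaffine*, and conjectured that there are no others.

An example shows that neither the bound nor the determinants give the full picture. Take three functions $u,v,w$ of four variables, and put

$$L_1=\operatorname{Pf}\begin{pmatrix}0&\nabla^2w&-\nabla^2v\\-\nabla^2w&0&\nabla^2u\\ \nabla^2v&-\nabla^2u&0\end{pmatrix}.$$

This Lagrangian is reduced and has degree $6$, which we shall see is the largest possible. The bound of [11] is $10$, while hyperaffine Lagrangians have degree at most $4$.

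Write $d=d(m,n,k)$ for the largest degree of a reduced Lagrangian, and $h$ for the largest degree of a hyperaffine one. We obtain three results. The first is an explicit upper bound for $d$, which is less than $p_k$ whenever $n<p_k$ and never exceeds $2^kh$. The second, our main result, is that for fixed $n$ and $k\ge2$

$$\lim_{m\to\infty}\frac{d(m,n,k)}{p_{\lfloor k/2\rfloor}}=c,\qquad c=\begin{cases}1,&k\text{ even},\ n\le2,\\ 3/2,&k\text{ even},\ n\ge3,\\ \max\{n,3/2\},&k\text{ odd}.\end{cases}\tag{1.1}$$

The third is that the conjecture holds exactly when

$$m\le2,\quad\text{or}\quad k=1,\quad\text{or}\quad (k=2\text{ and }n\le2),\quad\text{or}\quad(m,n,k)=(3,1,4).\tag{1.2}$$

The same polynomials occur under other names. They are the rank-one affine functions of higher gradients, considered by Ball, Currie and Olver [2]. They are also the equations of least possible degree for secant varieties of Segre–Veronese varieties [6, 12]. It follows that $d$ is at most the generic tensor rank, but that rank grows at least like $m^{k-1}$, and we know of no earlier bound of smaller order.

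Pfaffian equations for secant varieties, including $L_1$ and the Aronhold invariant, are well known [3, 7]. The bare failure of the conjecture is therefore a translation of classical facts, and our contribution on this point is the complete list (1.2). The case $m=2$ is essentially the theorem of Ait El Manssour and Pogudin [1].

Section 2 puts the problem in algebraic form, and Section 3 proves the explicit bound. Section 4 establishes (1.2). Section 5 studies a limit of reduced Lagrangians as $m\to\infty$, which we use in Section 6 to prove (1.1). Section 7 records some exact values and what remains open.

## 2 Notation and conventions

We use the jet coordinates $u^\alpha_I$ of [11]. The terms of order $2k$ in the Euler–Lagrange expressions are $\pm\sum u^\alpha_{J+K}\,\partial^2L/\partial u^\alpha_J\partial u^\beta_K$, so $L$ is reduced precisely when

$$\sum_{|J|=|K|=k}\xi^J\xi^K\frac{\partial^2L}{\partial u^\alpha_J\,\partial u^\beta_K}=0\qquad\text{for all }\xi,\alpha,\beta.\tag{2.1}$$

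The left side is symmetric in $\alpha,\beta$. Thus (2.1) says that $L$ is affine in each *rank-one* direction $u^\alpha_K=a^\alpha\xi^K$.

Lower-order variables enter (2.1) only as parameters, and homogeneous components satisfy it separately. We therefore consider homogeneous polynomials in the $u^\alpha_K$, $|K|=k$, with constant coefficients. The conditions are linear and real, so we may allow complex coefficients.

For $0\le l\le k$ let $\mathsf C_l=(u^\alpha_{I+J})$ be the matrix with rows $(\alpha,I)$, $|I|=k-l$, and columns $J$, $|J|=l$. Expanding the wedge products in [11, Sections 4 and 5] shows that the hyperaffine Lagrangians are the linear combinations of minors of these matrices, with coefficients of lower order. The conjecture for $(m,n,k)$ thus states that the minors span the reduced polynomials. Put

$$h_l=\min\{p_l,np_{k-l}\},\qquad h_l'=\max\{p_l,np_{k-l}\}.$$

At a sum of $h_l$ general rank-one elements, $\mathsf C_l$ has rank $h_l$. Hence $h=\max_lh_l\le d$.

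Let $U=\mathbb C^n$ and $V=\mathbb C^m$, with their standard Hermitian products. A homogeneous polynomial $L$ of degree $r$ corresponds to a symmetric tensor

$$T\in(U\otimes S^kV)^{\otimes r}\subset(U\otimes V^{\otimes k})^{\otimes r}.$$

We call the $r$ factors *blocks*, and the $kr$ copies of $V$ *slots*. For disjoint sets of slots of equal size, $\tau_{B,B'}$ denotes a permutation exchanging them in pairs.

Evaluating $T$ on $r$ rank-one elements gives the *symbol* of $L$, a polynomial in vectors $a^{(1)},\xi^{(1)},\dots,a^{(r)},\xi^{(r)}$. Condition (2.1) says that the symbol vanishes whenever two of the $\xi^{(i)}$ coincide. Equivalently,

$$\text{symmetrizing over the $2k$ slots of two blocks annihilates }T.\tag{2.2}$$

If $L$ is reduced and $v_1,\dots,v_s$ have rank one, then $L(\sum t_iv_i)$ is affine in each $t_i$ and homogeneous of degree $r$. So it vanishes if $s<r$, and equals $r!\,t_1\cdots t_r$ times the symbol if $s=r$.

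## 3 The degree bound

When $k=1$, condition (2.2) says that $T$ is alternating in its slots, and this limits $r$. In general (2.2) forces some exchange of slots to have negative expectation in $T$. A sum of squares limits how negative that expectation can be.

**Theorem 3.1.** *For all $m,n,k$,*

$$d\ \le\ np_k\,\frac{\sum_{l=0}^k\binom kl^2/h'_l}{\sum_{l=0}^k\binom kl^2/h_l}\ \le\ \sum_{l=0}^k\binom klh_l\ \le\ 2^kh.\tag{3.1}$$

*The first bound is at most $p_k$, and is strictly smaller if $n<p_k$.*

*Proof.* Let $T$ be a symmetric unit tensor with $r$ blocks satisfying (2.2). Put $t_l=\langle\tau_{B,B'}T,T\rangle$, where $B,B'$ are sets of $l$ slots in two different blocks. (If $r=1$, put $t_l=0$.) Sorting the permutations in (2.2) by the number of slots they move from the first block to the second gives

$$\sum_{l=0}^k\binom kl^2t_l=0.\tag{3.2}$$

Fix $l$, and name the spaces $S^lV$ and $U\otimes S^{k-l}V$ as $X,X'$, in such an order that $\dim X=h_l$. Let $\Pi$ be the orthogonal projection of $X\otimes X'$ onto $U\otimes S^kV$. For the matrix units $e_{ij}$ of $X$, put $E_{ij}=\Pi(e_{ij}\otimes1)\Pi$. The partial trace $\operatorname{tr}_X\Pi$ is a scalar by Schur's lemma, so

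$$\sum_{i,j}E_{ij}^*E_{ij}=\Pi(1\otimes\operatorname{tr}_X\Pi)\Pi=\frac{np_k}{h'_l}\Pi.$$

Let $\mathcal E_{ij}$ be the sum of the actions of $E_{ij}$ on the $r$ blocks. The operator $\sum e_{ji}\otimes e_{ij}$ exchanges two copies of $X$. On the symmetric tensor $T$ this has the same effect as exchanging the two copies of $X'$, so in either case its expectation is $t_l$. Since $\sum_i\mathcal E_{ii}T=rT$, we obtain

$$\frac{r\,np_k}{h'_l}+r(r-1)t_l=\sum_{i,j}\|\mathcal E_{ij}T\|^2\ge\sum_i\|\mathcal E_{ii}T\|^2\ge\frac{r^2}{h_l}.$$

Multiplying by $\binom kl^2$, summing and using (3.2) gives the first bound.

We have $h'_l\ge np_{k-l}$ and $h_l\le p_l$, so this bound is at most $p_k$. The inequality is strict if $n<p_k$, because then $h_k<p_k$. Finally, the Chu–Vandermonde identity gives

$$\binom kl\frac{np_k}{h_lh_l'}=\binom kl\frac{p_k}{p_lp_{k-l}}=\sum_j\binom lj\binom{k-l}j\frac1{p_j}\le\sum_j\binom kj^2\frac1{h_j},$$

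which yields the second inequality of (3.1) term by term. ∎

## 4 Pfaffian Lagrangians and the conjecture

The construction in the next lemma is the standard source of Pfaffian equations for secant varieties [7].

**Lemma 4.1.** *Let $\omega_u$ be an alternating bilinear form which depends linearly on $u=(u^\alpha_K)$ and has rank at most $2$ whenever $u$ has rank one. Then its principal Pfaffians are reduced. If*

$$\operatorname{rank}\omega_u>2\max_l\operatorname{rank}\mathsf C_l(u)$$

*for some $u$, then one of them is not hyperaffine.*

*Proof.* If $v$ has rank one then $\omega_v\wedge\omega_v=0$, so every exterior power of $\omega_u+t\omega_v$ is affine in $t$. If $\omega_u$ has rank $2r$ at the given point, then some Pfaffian of degree $r$ is nonzero there, while all minors of degree $r$ vanish. ∎

**Proposition 4.2.** *The conjecture fails for $(m,n,k)=(3,3,2)$, $(3,2,4)$ and $(4,1,4)$, and for $(3,1,k)$ when $k=3$ or $k\ge5$.*

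*Proof.* Regard $u^\alpha$ as the linear functional $\xi^K\mapsto u^\alpha_K$ on forms of degree $k$. At a rank-one element, all these functionals are multiples of evaluation at one point.

For $m=3$ write $\xi=(x,y,z)$. On triples of forms put

$$\omega_u(s,t)=v_1(s_2t_3-s_3t_2)+v_2(s_3t_1-s_1t_3)+v_3(s_1t_2-s_2t_1),$$

where each $v_i$ has the form $f\mapsto u^\alpha(gf)$ for some $\alpha$ and some monomial $g$. At a rank-one element, $\omega_u$ factors through evaluation into $\mathbb C^3$, so it has rank at most $2$. Let $P,Q,R$ be the matrices of the pairings $v_1(s_2t_3)$, $v_2(s_1t_3)$, $v_3(s_1t_2)$. In each case below $P$ is symmetric. When it is invertible, a Schur complement gives

$$\operatorname{rank}\omega_u=2\operatorname{rank}P+\operatorname{rank}\big(QP^{-1}R^{\mathsf T}-RP^{-1}Q^{\mathsf T}\big).$$

*The case $(3,3,2)$.* Take $v_i=u^i$ and linear forms $s_i$. Choose $P=1$ and let $Q,R$ be noncommuting symmetric matrices. Then $\omega_u$ has rank $8$, whereas $h=3$.

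*The case $(3,2,4)$.* Take $v_1=u^1$, $v_2=u^2(y\,\cdot)$, $v_3=u^2(z\,\cdot)$, and forms $s_i$ of degrees $1,2,2$. Let the nonzero coordinates of $u$ be

$$u^1_{xxyy}=u^1_{xxzz}=u^1_{yyzz}=u^2_{yyyy}=u^2_{zzzz}=1.$$

Then $P$ is invertible, and the $(y^2,z^2)$ entry of $P^{-1}$ is $1/2$. The only nonzero entry of $QP^{-1}R^{\mathsf T}$ is therefore in position $(y,z)$. So $\omega_u$ has rank $14$, whereas $h=6$.

*The case $(3,1,k)$.* Write $k=2b+e$ with $e\in\{1,2\}$ and $b\ge e$. Take $v_1=u(x^e\,\cdot)$, $v_2=u(y\,\cdot)$, $v_3=u(z\,\cdot)$, and forms $s_i$ of degrees $b+e-1,b,b$. Let $u$ extract the coefficient of $x^ey^bz^b$. The rank of $\mathsf C_l(u)$ is the number of divisors of this monomial of degree $l$, which is at most $(e+1)b+1$.

For $0\le i\le e$, consider the triples in which $s_1$ is homogeneous of degree $e-i$ in $x$, and $s_2,s_3$ are homogeneous of degree $i$ in $x$. These subspaces are mutually orthogonal for $\omega_u$. For $i=0$, the pairing of $s_2$ with $t_3$ has rank $b+1$. For $i\ge1$, only the pairing $u\big(s_1(zt_2-yt_3)\big)$ and its transpose survive. This pairs arbitrary forms in $y,z$ of degrees $b+i-1$ and $b-i+1$, and so has rank $b-i+2$. Hence

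$$\tfrac12\operatorname{rank}\omega_u\ge b+1+\sum_{i=1}^e(b-i+2)=(e+1)b+2.$$

*The case $(4,1,4)$.* On quadruples of quadratic forms satisfying $\sum\xi_is_i=0$, put

$$\omega_u(s,t)=u(s_1t_2-s_2t_1+s_3t_4-s_4t_3).$$

At a rank-one element this factors through a hyperplane of $\mathbb C^4$, so it has rank at most $2$. Let $u$ extract the coefficient of $\xi_1\xi_2\xi_3\xi_4$. Then every $\mathsf C_l(u)$ has rank at most $6$.

For $|K|=3$, let $S_K$ consist of the quadruples $s_i=\gamma_i\xi^K/\xi_i$, where $\sum\gamma_i=0$, and $\gamma_i=0$ if $K(i)=0$. The pairing of $S_K$ with $S_{K'}$ is $\gamma_1\gamma_2'-\gamma_2\gamma_1'$ if $K+K'=2211$, and $\gamma_3\gamma_4'-\gamma_4\gamma_3'$ if $K+K'=1122$. Otherwise it is zero. The six pairs

$$(1110,1101),\ (2010,0201),\ (2001,0210),\ (1011,0111),\ (1020,0102),\ (0120,1002)$$

therefore give mutually orthogonal nondegenerate subspaces of dimensions $4,2,2,4,2,2$. So $\omega_u$ has rank at least $16$.

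Lemma 4.1 applies in all four cases. ∎

**Theorem 4.3.** *Every reduced Lagrangian is hyperaffine if and only if $(m,n,k)$ satisfies (1.2).*

*Proof.* A reduced polynomial stays reduced when $m$ or $n$ is increased. If it became hyperaffine, setting the new variables to zero would show that it was hyperaffine already. So Proposition 4.2 covers every triple outside (1.2).

For the converse, let $L$ be reduced of degree $r\ge2$. Up to a constant, the symbol of an $r\times r$ minor of $\mathsf C_l$ is

$$\det\big((\xi^{(i)})^{J_j}\big)\cdot\det\big((a^{(i)})^{\alpha_j}(\xi^{(i)})^{I_j}\big).$$

It suffices to write the symbol of $L$ as $\sum\Delta_\nu G_\nu$, where the $\Delta_\nu$ are determinants of the first kind. Indeed, we may then take $G_\nu$ of the complementary multidegree and, by averaging over $\mathfrak S_r$, alternating. Such a $G_\nu$ is a combination of determinants of the second kind.

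If $m=1$, the symbol is zero. If $m=2$, it is divisible by the Vandermonde determinant $\prod_{i<j}\det(\xi^{(i)},\xi^{(j)})$, which is of the first kind. If $k=1$, it is multilinear and alternating in the $\xi^{(i)}$. The required expression exists in each case.

Let $k=2$ and $n\le2$. Suppose that the $\xi^{(i)}$ span a space of dimension less than $r$. A general pair of symmetric $2$-tensors on that space is simultaneously diagonalizable, so it is a sum of fewer than $r$ rank-one elements. Hence $L$ vanishes on all such pairs, and the symbol vanishes whenever the $\xi^{(i)}$ are linearly dependent. The maximal minors of a generic matrix generate a prime ideal, so the symbol again has the required form. (It is zero if $r>m$.)

Finally let $(m,n,k)=(3,1,4)$. Write $\sigma_s\subset\mathbb P^{14}$ for the closure of the sums of $s$ rank-one elements, so that $L$ vanishes on $\sigma_{r-1}$. We use the following results, due in part to Clebsch, Kanev and Schreyer and collected in [7, Sections 1.1, 2.2 and 3].

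- The ideals of $\sigma_1$ and $\sigma_2$ are generated by minors of the $\mathsf C_l$, of sizes $2$ and $3$ respectively.
- For $s=3,4,5$, the minors of size $s+1$ of the symmetric $6\times6$ matrix $\mathsf C_2$ define $\sigma_s$ as a scheme.

For $s=3,4,5$ the codimension of $\sigma_s$ is $\binom{7-s}2$, the same as for a generic symmetric matrix. By Kutz's theorem [5], the quotient by an ideal of symmetric minors of this codimension is Cohen–Macaulay. The ideal is therefore saturated, and is the whole ideal of $\sigma_s$. So $L$ is a linear combination of minors if $r\le6$. Since $\sigma_5$ is a hypersurface, $\sigma_6=\mathbb P^{14}$, and $L=0$ if $r\ge7$. ∎

## 5 A limiting representation

Fix $n$ and $k\ge2$, and put $q=\lfloor k/2\rfloor$. In the symbol of a minor, the slots of each block fall into two groups, one for each determinant. We shall show that, as $m\to\infty$, the slots of any reduced tensor of large degree fall into groups in a similar way.

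The tools come from the theory of the infinite symmetric group. Weak limits of permutations are due to Olshanski [10] and Okounkov [9]. Diagrams and super tensor products are used as in Neretin [8], and long rows and columns of Young diagrams as in Vershik and Kerov [13].

Let $\theta=\liminf_{m\to\infty}p_q/d$. We have $\theta\le1$, because $d\ge h_q=p_q$. Choose a sequence of symmetric unit tensors $T$ satisfying (2.2), with $r=d$ blocks, such that $m\to\infty$ and $p_q/r\to\theta$. Put $\theta_q=\theta$, and $\theta_l=0$ for $l<q$, so that $m^l/(l!\,r)\to\theta_l$.

Take infinitely many blocks, with sets of slots $\Omega_1,\Omega_2,\dots$. Let $\mathfrak A$ be the $*$-algebra spanned by the products $ge$, where $g$ is a finitary permutation of the slots and $e$ acts on finitely many of the factors $U$. After passing to a subsequence, $\langle aT,T\rangle$ converges for every $a\in\mathfrak A$. The Gelfand–Naimark–Segal construction gives a Hilbert space representation of $\mathfrak A$ with a cyclic unit vector $F$, such that

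$$\langle aF,F\rangle=\lim\langle aT,T\rangle.$$

The vector $F$ satisfies (2.2). It is fixed by permutations within a block, and by permutations of whole blocks together with their factors $U$.

A permutation $g$ of the slots of $N$ blocks and a product of matrix units $e=\bigotimes_{i=1}^N e_{\beta_i\alpha_i}$ determine a *closed diagram*. Block $i$ contributes a source labelled $\alpha_i$ and a sink labelled $\beta_i$. Each slot $x$ contributes an edge from the source of its block to the sink of the block of $g(x)$. By the invariance of $F$, the *value* $\langle geF,F\rangle$ depends only on this labelled graph. A *bundle* is the set of all edges from one given source to one given sink.

An *open diagram* on a finite set $B$ of slots has, in addition, one input and one output for each element of $B$. It comes from a product $ge$ in which $g$ permutes $B$ together with the slots of some auxiliary blocks, and $e$ is a product of matrix units on those blocks. As the auxiliary blocks move to infinity, $\langle ge\,aF,bF\rangle$ becomes constant for all $a,b\in\mathfrak A$. So $ge$ converges weakly to a contraction, which we identify with the diagram. Its matrix coefficients on $\mathfrak AF$ are combinations of values of closed diagrams containing it. Products correspond to composition of diagrams, and adjoints to reversal of arrows.

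Let $\mathcal M_B$ be the weakly closed span of the open diagrams on $B$. These von Neumann algebras commute for disjoint sets $B$, commute with the operators on the factors $U$, and are carried into one another by permutations. The diagrams with no edge from an input to an output span a two-sided $*$-ideal, with weak closure $\mathcal I_B$. Let $D_B$ be the unit of $\mathcal I_B$. It is a central projection of $\mathcal M_B$, and $D_\varnothing=1$. For disjoint $B,B'$ we have $D_BD_{B'}\in\mathcal I_{B\cup B'}$, so

$$D_BD_{B'}\le D_{B\cup B'}.\tag{5.1}$$

To *insert* $z\in\mathcal M_C$ on a set $C$ of edges of a closed diagram means to form $\langle gezF,F\rangle$. This is weakly continuous in $z$. When $z$ is a diagram, it is the value of the graph obtained by substitution.

**Lemma 5.1.** *If $C$ is a union of bundles, inserting $D_C$ does not change the value of a closed diagram.*

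*Proof.* First let $C$ be a single bundle, from a source labelled $\alpha$ to a sink labelled $\beta$. Fix a set $A$ of $k-|C|$ slots. Let $W_{\alpha\beta}[z]$ be the weak limit of $e_{\beta\alpha}\tau z$, where $e_{\beta\alpha}$ acts on a distant block, $z$ acts on $|C|$ of its slots, and $\tau$ exchanges its other slots with $A$. Cutting our two vertices out of the diagram shows that its value, with $z$ inserted, is a matrix coefficient of $W_{\alpha\beta}[z]$.

In the product $W_{\alpha\beta}[z]^*W_{\alpha\beta}[z']$, the two vertices labelled $\alpha$ are joined by $|A|$ edges. They form an open diagram $x\in\mathcal I_C$, and

$$W_{\alpha\beta}[z]^*W_{\alpha\beta}[z']=W_{\beta\beta}[z'xz^*].$$

This is an identity of graphs when $z,z'$ are diagrams, and it extends by continuity in each variable. Taking $z=z'=1-D_C$ gives $W_{\alpha\beta}[1-D_C]=0$, as required.

Now use induction on $|C|$. If $C$ contains several bundles, it involves two sources or two sinks, and by symmetry we may assume the former. Split $C$ into nonempty sets $C_1,C_2$ with no source in common. Both are unions of bundles, and $C_2$ remains one after a diagram without input-to-output edges is inserted on $C_1$. By induction and continuity, inserting $D_{C_1}D_{C_2}$ does not change the value.

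The same argument applies to the edges entering a diagram $z$ without input-to-output edges which has been inserted on $C$. So $z$ and $zD_{C_1}D_{C_2}$ give the same value for every $z\in\mathcal I_C$. Take $z=D_C$ and use (5.1). ∎

**Lemma 5.2.** *We have $D_{\Omega_i}F=F$, and for all finite sets $B,B'$,*

$$D_BD_{B'}=D_{B\setminus B'}\,D_{B\cap B'}\,D_{B'\setminus B}.$$

*In particular, all the projections $D_B$ commute.*

*Proof.* The first assertion is Lemma 5.1 for the diagrams with one source and one sink.

Let $C\subset B$, and let $x,y$ be diagrams on $B,C$ without input-to-output edges. In $x^*y^*yx$, the edges passing from $x$ to $x^*$ along $B\setminus C$ form a union of bundles. So $x^*y^*(1-D_{B\setminus C})yx=0$, and hence $(1-D_{B\setminus C})yx=0$. Together with (5.1), this gives

$$D_CD_B=D_CD_{B\setminus C}.\tag{5.2}$$

Next let $x,y$ be such diagrams on $B,B'$. In $xy$, the edges passing from $y$ to $x$ along $B\cap B'$ form a union of bundles. Hence $D_BD_{B'}=D_BD_{B\cap B'}D_{B'}$. Now apply (5.2) twice. ∎

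Consider a joint eigenspace of the $D_B$ with $B\subset\Omega_1\cup\dots\cup\Omega_N$. The sets with eigenvalue $1$ are closed under intersection, difference and union. We therefore have an orthogonal decomposition

$$F=\sum_\pi F_\pi,$$

where $\pi$ runs over the partitions of these slots which refine the blocks. The projection $D_B$ fixes $F_\pi$ if $B$ is a union of parts, and annihilates it otherwise. Thus

$$Q_B=D_B\prod_{\varnothing\ne C\subsetneq B}(1-D_C)$$

selects the partitions having $B$ as a part. Permutations within a part fix $F_\pi$, since they fix both $F$ and $\pi$.

For a set $B$ of $l\ge1$ slots in one block, define the self-adjoint operators

$$Y_B=\binom kl\lim_{j\to\infty}\tau_{B,B_j},\qquad\widehat Y_B=Q_BY_BQ_B,$$

where $B_j\subset\Omega_j$ and the limit is weak. The next lemma is where the dimension $m$ enters.

**Lemma 5.3.** *If $l\le q$, then $Y_B\ge-\theta_l$.*

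*Proof.* Return to the finite tensor $T$, and adjoin a set $A$ of $l$ extra copies of $V$. Put

$$Y=\frac1{l!\,r}\sum_\iota\tau_\iota,\qquad\varphi(x)=\langle(\operatorname{tr}_Ax)T,T\rangle.$$

Here $\iota$ runs over the injections of $A$ into a single block, and $\tau_\iota$ exchanges each element of $A$ with its image. The functional $\varphi$ is positive. The partial trace of a permutation is a permutation multiplied by $m^j$, where $j$ is the number of its cycles contained in $A$.

Expand $\varphi(Y^{s+2})$ according to the number of blocks used. A term using $s+2$ blocks has as its partial trace a cyclic permutation of $s+2$ sets of $l$ slots. These terms contribute $\binom kl\langle Y_B^{s+1}F,F\rangle$ in the limit. Terms using at most $s$ blocks contribute $O(m^l/r^2)=o(1)$.

Among the terms using $s+1$ blocks, those which do not fix $A$ pointwise contribute $O(m^{l-1}/r)=o(1)$. Such a term fixes $A$ pointwise exactly when its first and last injections coincide, and these terms contribute $\binom kl\theta_l\langle Y_B^sF,F\rangle$ in the limit. So for every real polynomial $P$,

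$$\binom kl\big\langle(Y_B+\theta_l)P(Y_B)^2F,F\big\rangle=\lim\varphi\big(Y^2P(Y)^2\big)\ge0.$$

Hence $\phi(Y_B)F=0$ for each continuous function $\phi$ vanishing on $[-\theta_l,\infty)$. The operator $\phi(Y_B)Y_B=\binom kl\lim\tau_{B,B_j}\phi(Y_{B_j})$ then annihilates the dense subspace $\mathfrak AF$, which proves the lemma. ∎

**Lemma 5.4.** *The spectral measure of $\widehat Y_B$ at the vector $Q_BF$ has no mass at $0$.*

*Proof.* Let $Z$ be the projection onto the kernel of $\widehat Y_B$ within the range of $Q_B$, and suppose $ZF\ne0$. As $Z\le D_B$, some diagram $y$ on $B$ without input-to-output edges satisfies $yZF\ne0$. Put $z=y^*y$ and $\delta=\|yZF\|^2$.

Let $B_j,Z_j,z_j$ be the corresponding objects in block $j$, and put $w=Z_1\cdots Z_NF$. The operators $Z_jz_jZ_j$ are positive and commute, and their joint distribution at $F$ is exchangeable. De Finetti's theorem and Jensen's inequality give

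$$\langle z_1\cdots z_Nw,w\rangle\ge\delta^N.\tag{5.3}$$

Let $\mathfrak S_N$ permute the sets $B_1,\dots,B_N$. We claim that

$$\langle\rho\,aw,w\rangle=0\tag{5.4}$$

if $\rho\ne1$ and $a\in\mathfrak A$ acts beyond the first $N$ blocks. After renumbering, write $\rho=\rho_0\tau_{B_i,B_N}$ with $\rho_0$ fixing $B_N$. Use the identity $Z_N\tau_{B_i,B_N}Z_N=Z_i\tau_{B_i,B_N}Z_i$. Block $N$ now occurs only in the exchange, so it can be moved to infinity. This produces the factor $Z_iY_{B_i}Z_i=0$, proving (5.4).

Realize the $z_j$ using disjoint groups $\Gamma_j$ of auxiliary blocks. As $z$ has no input-to-output edge, $z_j$ is represented by $\eta_j\tau_{B_j,B'_j}$, where $B_j'\subset\Gamma_j$ and $\eta_j$ is a contraction acting on $\Gamma_j$. Writing $\eta$ and $\tau$ for the products over $j$, the left side of (5.3) is $\langle\tau w,\eta^*w\rangle$.

For $\rho\in\mathfrak S_N$, let $\rho'$ permute the $B_j'$. Let $\rho''$ permute the remainders of the $\Gamma_j$, including their factors $U$. Then $\rho'\rho''$ fixes $w$, so $\rho\rho''$ fixes $\tau w$. The $N!$ vectors $\rho\rho''\eta^*w$ therefore have the same inner product with $\tau w$. They have norm at most $1$, and are orthogonal by (5.4). Bessel's inequality gives $N!\,\delta^{2N}\le1$, which is false for large $N$. ∎

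Decompose each $F_\pi$ under the groups permuting the parts of size $1,\dots,k$. This gives orthogonal components $F_{\pi,\mu}$, indexed by tuples $\mu=(\mu^1,\dots,\mu^k)$ of Young diagrams.

**Proposition 5.5.** *For each $\varepsilon>0$ there is an integer $M\ge1$ such that, for all large $N$, some nonzero component $F_{\pi,\mu}$ has these properties:*

1. *all but $\varepsilon N$ of the boxes of $\mu^1,\dots,\mu^k$ lie in the first $M$ rows or the first $M$ columns;*
2. *for $l\le q$, the diagram $\mu^l$ has at most $(\theta_l+o(1))N$ rows.*

*Proof.* Regard the numbers $\|F_{\pi,\mu}\|^2$ as probabilities. Order the $l$-element subsets of the blocks, taking the blocks in turn. Put $J_B=\sum Q_B\tau_{B,B'}Q_B$, summed over the earlier sets $B'$ disjoint from $B$. On each partition these are the Jucys–Murphy elements of the group permuting the parts of size $l$. By [4], $\sum_BJ_B^sQ_B$ acts on $F_{\pi,\mu}$ as the sum of the $s$-th powers of the contents of $\mu^l$. (The content of a box is its column number minus its row number.)

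For $B$ in block $i$, the terms of $J_B^s$ using $s$ different earlier blocks give

$$\langle J_B^sQ_BF,F\rangle=i^s\langle\widehat Y_B^sQ_BF,F\rangle+O(N^{s-1}).$$

Let $\nu_l$ be $\binom kl$ times the measure of Lemma 5.4. Comparing moments, the expected measure

$$\frac1N\sum_{\square\in\mu^l}\delta_{\operatorname{content}(\square)/N}$$

converges weakly to the image of ${\rm d}t\otimes\nu_l$ under $(t,y)\mapsto ty$, $0\le t\le1$.

By Lemma 5.4 this limit has no mass at $0$. A box outside the first $M$ rows and columns has content of modulus at most $kN/M$. So, for large $M$, property 1 holds with probability at least $1/2$. By Lemma 5.3 the limit is supported in $[-\theta_l,\infty)$ when $l\le q$. So property 2 holds with probability tending to $1$. ∎

## 6 The optimal degree

We shall replace each part of size $l$ by a variable of weight $l$, even for a long row and odd for a long column. Condition (2.2) then becomes the system $f_\alpha f_\beta=0$, which we study first.

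Let $\mathcal F$ be a free supercommutative algebra on finitely many generators of positive integer weights. Suppose that every odd generator has weight at least $q$, and let $O\ne0$ be the span of those of weight $q$. Let $c$ be the constant in (1.1).

**Lemma 6.1.** *Let $f_1,\dots,f_n\in\mathcal F$ be even elements of weight $k$ with all products $f_\alpha f_\beta$ zero. Then there are $a\in\{1,2\}$ and a subspace $P\subset O$ with $\dim P\le ca$, such that every $f_\alpha$ lies in the $a$-th power of the ideal generated by $P$.*

*Proof.* Polynomial rings have no nilpotents, so every term of $f_\alpha$ contains odd generators. As $4q>k$, it contains exactly two.

A linear space of $2$-forms with all wedge products zero consists of decomposable forms whose planes meet pairwise. So either all the forms are divisible by one vector, or the space is $\bigwedge^2P$ with $\dim P=3$. The second alternative needs three independent forms. This proves the lemma for $k=2q$, when $f_\alpha\in\bigwedge^2O$.

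Let $k=2q+1$. An element $f$ of the span of the $f_\alpha$ has the form $\omega_0+\sum_{i\ge1}b_i\omega_i$. Here the $b_i$ are the even generators of weight $1$, each $\omega_i$ with $i\ge1$ lies in $\bigwedge^2O$, and $\omega_0$ is bilinear in the odd generators of weights $q$ and $q+1$. From $f^2=0$ we get $\omega_i\omega_j=0$ for all $i,j\ge0$. If $\omega_0\ne0$, then $\omega_0=\psi\chi$ with $\psi\in O$, and $\psi$ divides every $\omega_i$. So there are two possibilities:

- $f$ is divisible by a nonzero element of $O$;
- $\omega_0=0$, and the $\omega_i$ span $\bigwedge^2P_f$ for a three-dimensional space $P_f\subset O$.

The first condition is Zariski closed. Hence the span has a basis whose members are all of the first kind or all of the second. In the first case take $a=1$, with $\dim P\le n\le c$.

In the second case let $f,f'$ be basis elements. For general numerical values of the $b_i$, the planes of $f(b)$ and $f'(b)$ meet. A general plane in $P_f$ contains no prescribed line, so $\dim(P_f\cap P_{f'})\ge2$. The sum $P$ of the spaces $P_f$ therefore has dimension at most $n+2\le2c$, and we take $a=2$. ∎

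Let $\mathcal G$ be the even part of $U\otimes\mathcal F_k$, where $\mathcal F_k$ is the component of weight $k$. By a *term* of a tensor we mean a tensor product of monomials which occurs in it with nonzero coefficient.

**Lemma 6.2.** *There is a constant $C$, independent of $N$, with the following property. Let $\Psi\in\mathcal G^{\otimes N}$ be nonzero, symmetric, and annihilated by multiplying two of its factors $\mathcal F_k$. Then some $GL(O)$-translate of $\Psi$ has a term in which one generator of $O$ occurs at least $(N-C)/c$ times.*

*Proof.* Regard $\Psi$ as a functional on the polynomials of degree $N$ on $\mathcal G$. It vanishes on the ideal $\mathfrak a$ generated by the coefficients of the products $f_\alpha f_\beta$. Fix finitely many homogeneous generators of $\sqrt{\mathfrak a}$, and contract $\Psi$ with as long a product of them as leaves a nonzero result $\Psi'$. Some power of $\sqrt{\mathfrak a}$ lies in $\mathfrak a$, so $\Psi'$ has degree $N'\ge N-C$.

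By maximality, $\Psi'$ vanishes on $\sqrt{\mathfrak a}$. By the Nullstellensatz it is a linear combination of tensors $f^{\otimes N'}$, with $f=(f_1,\dots,f_n)$ as in Lemma 6.1.

Let $\lambda$ be a highest weight of $GL(O)$ for which $\Psi'$ has a nonzero isotypic component. Then so does some $f^{\otimes N'}$. In a basis of $O$ extending a basis of $P$, every weight of $f^{\otimes N'}$ has $\dim P$ entries with sum at least $aN'$. Hence $\lambda_1\ge N'/c$.

The weight $\lambda$ occurs in some translate of $\Psi'$. That translate is a contraction of the corresponding translate of $\Psi$, which therefore has the required term. ∎

**Theorem 6.3.** *For fixed $n\ge1$ and $k\ge2$, the largest degree of a reduced Lagrangian in its highest derivatives is*

$$d(m,n,k)=(c+o(1))\,p_{\lfloor k/2\rfloor}\qquad(m\to\infty),$$

*with $c$ as in (1.1).*

*Proof. The lower bound.* When $c=1$ or $c=n$, use $d\ge h_q=p_q$ or $d\ge h_{q+1}=np_q$ respectively, the latter for large $m$.

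Now let $k=2q$ and $n\ge3$. Put $s=\lfloor p_q/2\rfloor$, and split $\{1,\dots,3s\}$ into sets $A_1,A_2,A_3$ of size $s$. Let $\Delta_{\alpha\beta}$ be the determinant obtained by evaluating $2s$ distinct monomials of degree $q$ at the $\xi^{(i)}$ with $i\in A_\alpha\cup A_\beta$. The polynomial

$$\Delta_{12}\Delta_{13}\Delta_{23}\prod_{\alpha=1}^3\prod_{i\in A_\alpha}(a^{(i)})^\alpha$$

has degree $k$ in each $\xi^{(i)}$, and vanishes when any two of them coincide. It is symmetric within each $A_\alpha$, and any other permutation changes the monomial in the $a^{(i)}$. Its symmetrization is therefore the symbol of a nonzero reduced polynomial of degree $3s\sim\frac32p_q$.

For $k=2q+1$ and $n=1$, take the polynomial just constructed in $m-3$ independent variables. Replace $u^1,u^2,u^3$ by the derivatives of a single function $u$ with respect to the other three variables. This substitution preserves rank-one directions and gives a nonzero polynomial of degree asymptotic to $\frac32p_q$.

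*The upper bound.* We must show that $\theta\ge1/c$. Fix $0<\varepsilon<1$, and take $M$, $N$ and $\mu$ as in Proposition 5.5. For each $l$, fill $\mu^l$ with variables of weight $l$:

- each of the first $M$ rows receives one even variable;
- what remains of each of the first $M$ columns receives one odd variable;
- each remaining box receives its own even variable, which we call *spare*.

Let $W_l$ be the superspace spanned by these variables, including those assigned to empty rows or columns. By Pieri's rules, the representation $\mu^l$ occurs in the weight space of $W_l^{\otimes|\mu^l|}$ specified by this filling. Form

$$\mathcal T=U^{\otimes N}\otimes\bigoplus_\pi\bigotimes_{B\in\pi}W_{|B|},$$

where $\pi$ now runs over all partitions of the $kN$ slots, and permutations act with the usual sign rule.

Both $\mathcal T$ and the span of the vectors $geF_\pi$, with $ge$ acting on the first $N$ blocks, are modules over the semisimple algebra generated by $\mathfrak S_{kN}$, $\operatorname{End}(U)^{\otimes N}$ and the projections onto partitions. The second module has an irreducible quotient, induced from $U^{\otimes N}\otimes\mu^1\otimes\dots\otimes\mu^k$, in which $F$ is nonzero. Embed this quotient in the specified weight space of $\mathcal T$, and let $\Phi\ne0$ be the image of $F$.

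The vector $\Phi$ is supported on partitions refining the blocks, and is fixed by permutations within each block. Such invariants in one block form the weight-$k$ part $\mathcal F'_k$ of the free supercommutative algebra on all our variables. So $\Phi$ is a supersymmetric element of $(U\otimes\mathcal F'_k)^{\otimes N}$. By (2.2), multiplying two of its factors $\mathcal F'_k$ annihilates it.

Call a variable *bad* if it is spare, or if it is odd of weight less than $q$. By Proposition 5.5, bad variables occur at most $(\varepsilon+o(1))N$ times in each term of $\Phi$. The other variables generate an algebra $\mathcal F$ as in Lemma 6.1, and this algebra does not depend on $N$.

Call a monomial of $U\otimes\mathcal F'_k$ *exceptional* if it is odd or contains a bad variable. By supersymmetry, no odd monomial is repeated within a term. Hence each term has at most $(\varepsilon+o(1))N$ exceptional factors. Choose a term with as many as possible, and contract $\Phi$ in those positions with the corresponding dual basis vectors. By maximality, the resulting nonzero tensor $\Psi$ has no exceptional factors. It therefore satisfies the hypotheses of Lemma 6.2, with at least $(1-\varepsilon-o(1))N$ factors.

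So some $GL(O)$-translate of $\Psi$, and hence of $\Phi$, has a term in which one odd variable of weight $q$ occurs at least $(1-\varepsilon-o(1))N/c$ times. As $GL(O)$ commutes with permutations, this translate of $\Phi$ still has type $\mu$. By Pieri's rule, an odd variable can occur $t$ times only if $\mu^q$ has at least $t$ rows. Proposition 5.5 now gives $\theta\ge(1-\varepsilon)/c$, and $\varepsilon$ was arbitrary. ∎

## 7 Discussion

Theorem 6.3 measures how far the conjecture fails as regards degree. For fixed $n$ and $k\ge2$, the ratio $d/h$ tends to $3/2$ if $k$ is even and $n\ge3$, or if $k$ is odd and $n=1$. In all other cases it tends to $1$, even though Theorem 4.3 usually supplies reduced Lagrangians which are not hyperaffine.

Several exact values also follow. Theorem 4.3 gives $d=h$ throughout (1.2). For example,

$$d(2,n,k)=\left\lfloor\frac{n(k+2)}{n+1}\right\rfloor,\qquad d(3,1,4)=6.$$

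For second-order Lagrangians with $n\le p_2$, Theorem 3.1 reads

$$d(m,n,2)\le\frac{mn(2m+n+3)}{mn+m+4n}.$$

When $n=3$ the right side is $3m/2$, and the construction in Theorem 6.3 attains this for even $m$. In particular, the Lagrangian $L_1$ of the Introduction has maximal degree. Likewise $d(m,1,3)\le m(3m+7)/(m+9)$, which together with Proposition 4.2 gives $d(3,1,3)=4$.

We have not determined $d$ exactly for every triple, and the proof of Theorem 6.3 gives no rate of convergence. It would be interesting to know whether $d(m,1,2q)=p_q$ for all $m$ and $q$. Outside the cases (1.2), it also remains to find an explicit family spanning the reduced Lagrangians.
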